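\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\newtheorem{as}[Def]{Assumption}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}
\newtheorem*{teoA}{Theorem~\ref{redundant}}
\newtheorem*{teoB}{Theorem~\ref{spectrum}}
\newtheorem*{teoC}{Theorem~\ref{classification}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\S}{\mathcal S}
\newcommand{\V}{\mathcal V}
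\newcommand{\W}{\mathcal W}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Term}{\mathbf{Term}}
\newcommand{\Fp}{\mathbf{Fp}}
\newcommand{\Fpn}{\mathbf{Fp}^{\mathrm{ne}}}
\newcommand{\Conn}{\mathbf{Conn}}
\newcommand{\Ne}{\mathbf{Ne}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sub}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\El}{El}

\title{Sound classes and their indices of accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when $\Phi$-accessibility of enriched categories implies $\Psi$-accessibility, for sound classes of weights $\Phi$ and $\Psi$. We show that: (1) over the usual bases this implication alone is equivalent to Tendas's sharply less than relation, (2) over any locally presentable base an exact criterion decides, with one exception, the regular cardinals $\alpha$ for which every $\Phi$-accessible $\V$-category is $\alpha$-accessible, and (3) over $\Set$ there are no sound classes other than the familiar ones. Over $\Set$ this settles the problem for every pair of sound classes.
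\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ad\'amek, Borceux, Lack, and Rosick\'y~\cite{ABLR} showed that much of the theory of accessible categories survives when the $\kappa$-small limits are replaced by a \emph{sound} class of limits. For a sound class of weights $\Phi$ over a base $\V$, the $\Phi$-accessible $\V$-categories are the free cocompletions of small $\V$-categories under the class $\Phi^+$ of $\Phi$-flat weights~\cite{LT}.

For regular cardinals $\kappa<\alpha$, Makkai and Par\'e~\cite{MP} determined when every $\kappa$-accessible category is $\alpha$-accessible. This happens precisely when $\kappa\triangleleft\alpha$; that is, when for each $\mu<\alpha$ the poset $[\mu]^{<\kappa}$ of $\kappa$-small subsets of $\mu$ has an $\alpha$-small cofinal subset. Tendas~\cite{Ten} extended the relation to sound classes.

\begin{Def}[{\cite[Theorem~4.6]{Ten}}]\label{sharp}
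Put $\Phi^+_\Psi:=\Phi^+\cap\Psi$. One writes $\Phi\trianglelefteq\Psi$ if $\Phi\subseteq\Psi$ and, for each small $\C$, the $\Phi$-flat weights on $\C$ form the closure of $\Phi^+_\Psi\C$ under $\Psi$-flat colimits.
\end{Def}

He proved that this is equivalent to ``every $\Phi$-accessible $\V$-category is $\Psi$-accessible'' together with a further condition on the $\Psi$-presentable objects. He also proved that $\Phi\trianglelefteq\P_\alpha$ for \emph{some} $\alpha$, where $\P_\alpha$ is the saturation of the $\alpha$-small weights~\cite[Theorem~4.10]{Ten}. (This needs $\Phi$ to be \emph{bounded}, meaning contained in some $\P_\kappa$; see Remark~\ref{unbounded}.) For finite products over $\Set$ one can take $\alpha=\aleph_1$ \cite[4.8]{AR01}, and Kawase~\cite{Kaw} recently proved that one cannot take $\alpha=\aleph_0$.

We sharpen both of Tendas's theorems, and then give a complete solution over $\Set$. The paper has three parts.

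\vspace{7pt}
\noindent{\bf\underline{Part 1}.}
In Section~\ref{sec-relation} we remove the further condition, as well as the hypothesis $\Phi\subseteq\Psi$.

\begin{teoA}
Let $\Phi$ and $\Psi$ be bounded sound classes, and suppose that every $\Phi$-accessible $\V$-category is $\Psi$-accessible. Then $\Phi\subseteq\Psi$, and $\Phi^+_\Psi(\Phi\C)\simeq\Psi\C$ for each small $\C$. If $[A,0]\cong0$ for every non-initial $A\in\V$, then $\Phi\trianglelefteq\Psi$.
\end{teoA}

The last hypothesis holds in $\Set$, $\mathbf{Pos}$, $\mathbf{Cat}$, $\mathbf{SSet}$, and in every pointed base.

\vspace{7pt}
\noindent{\bf\underline{Part 2}.}
In Section~\ref{sec-spectrum} the base is any $\V$ which is locally $\lambda$-presentable as a closed category. Let $\kappa\geq\lambda$ be the least regular cardinal with $\Phi\subseteq\P_\kappa$. We attach to $\Phi$ a second regular cardinal $\beta\leq\chi^+$, where $\chi=(\kappa+|\V_\kappa|)^{<\kappa}$ and $|\V_\kappa|$ is the number of morphisms in a skeleton of the $\kappa$-presentable objects of $\V_0$.

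\begin{teoB}
The following are equivalent for a regular cardinal $\alpha>\kappa$:
\begin{enumerate}
\item every $\Phi$-accessible $\V$-category is $\alpha$-accessible;
\item $\Phi\trianglelefteq\P_\alpha$;
\item $\Phi^+_{\P_\alpha}(\Phi\C)\simeq\P_\alpha\C$ for each small $\C$;
\item $\alpha\geq\beta$, and each $\alpha$-small set is the union of an $\alpha$-small directed family of $\kappa$-small subsets which is $\Phi$-filtered as a poset.
\end{enumerate}
For $\lambda\leq\alpha<\kappa$ condition (1) fails.
\end{teoB}

In \cite[Theorem~4.10]{Ten} one first finds a cardinal satisfying (3), and then passes to a sharply larger one. The theorem shows that above $\kappa$ the second step is unnecessary, and says exactly when the first is possible.

If $\lambda=\aleph_0$, condition (4) reads ``$\alpha\geq\beta$ and $\kappa\triangleleft\alpha$'' (Corollary~\ref{lfp}), and the bound $\beta\leq\chi^+$ is attained (Example~\ref{attained}). For general $\V$ the answer need not be governed by a single cardinal, even for large $\alpha$ (Example~\ref{namba}). It depends instead on the set of $\theta$ for which colimits of $\theta$-chains are not $\Phi$-flat (Corollary~\ref{cofinality}).

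\vspace{7pt}
\noindent{\bf\underline{Part 3}.}
In Section~\ref{sec-set} we take $\V=\Set$. Two classes of limits are identified here if they commute with the same colimits.

\begin{teoC}
The sound classes over $\Set$ are those for: absolute limits; the terminal object; nonempty finite products; finite products; and, for each regular $\kappa$, the connected $\kappa$-small limits, the nonempty $\kappa$-small limits, and all $\kappa$-small limits.
\end{teoC}

All of these are known examples; what is new, as far as we know, is that there are no others. The closest earlier work is by Bjerrum, Johnstone, Leinster, and Sawin~\cite{BJLS}. They refuted the conjecture that only seven classes of colimits containing the filtered ones are closed under the Galois connection given by commutation with limits. The theorem shows that those seven are exactly the ones which come from sound classes. In Theorem~\ref{table} we then decide $\Phi\trianglelefteq\Psi$ for all pairs.

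\vspace{7pt}
Two cases remain open over a general base: the value $\alpha=\kappa$ in Part~2, and the last assertion of Part~1 when $\V$ does not satisfy its hypothesis and $\Psi$ is not one of the $\P_\alpha$ with $\alpha>\kappa$. At $\alpha=\kappa$ condition (3) does not imply (2), by Kawase's example and \cite[Example~4.11(2)]{Ten}.

\section{Background}

Throughout, $\V$ is locally $\lambda$-presentable as a closed category~\cite{Kel}, with unit $I$ and initial object $0$. The letters $\alpha,\beta,\kappa,\theta,\rho$ denote infinite regular cardinals.

For small $\C$ we write $\P\C=[\C\op,\V]$, with Yoneda embedding $y$ and hom-objects $[X,Y]$. A $\V$-functor $u$ induces adjoint $\V$-functors $u_!\dashv u^*\dashv u_*$ on presheaves. For $\alpha\geq\lambda$ the ordinary category $(\P\C)_0$ is locally $\alpha$-presentable, and its $\alpha$-presentable objects are those of $\P_\alpha\C$. By $\alpha$-accessible we mean $\P_\alpha$-accessible.

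A weight is \emph{$\Phi$-flat} if its colimits commute in $\V$ with $\Phi$-limits. An object is \emph{$\Phi$-presentable} if its hom-functor preserves $\Phi$-flat colimits, and $\A_\Phi\subseteq\A$ consists of these objects. The class $\Phi$ is \emph{weakly sound} if each $\Phi$-continuous presheaf on a small $\Phi$-cocomplete $\V$-category is $\Phi$-flat. This holds, in particular, if a weight $M$ is $\Phi$-flat whenever $M*-$ preserves $\Phi$-limits of representables.

\begin{as}
By a \emph{sound class} we mean a weakly sound class $\Phi$ which is saturated, contains the Cauchy weights, and has $\Phi\C$ essentially small for small $\C$.
\end{as}

The middle two requirements only normalize $\Phi$: one can arrange them, without changing $\Phi^+$, by replacing each $\Phi\C$ with $(\P\C)_\Phi$. We then have $\Phi\C=(\P\C)_\Phi$, so that $\Phi\subseteq\Psi$ if and only if $\Psi^+\subseteq\Phi^+$. We use the following standard facts.

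\begin{enumerate}\setlength\itemsep{0.25em}
\item[(B1)] The $\Phi$-flat weights $\Phi^+\C$ are closed in $\P\C$ under $\Phi$-flat colimits. Each $u_!$ preserves $\Phi$-flatness, and reflects it if $u$ is fully faithful \cite[Lemma~3.3]{LT}.

\item[(B2)] Let $\A$ have $\Phi$-flat colimits, and let each object be such a colimit of objects from a small $\K\subseteq\A_\Phi$; this is what it means for $\A$ to be $\Phi$-accessible. Then $\A_\Phi$ is the closure of $\K$ under Cauchy colimits. Each $A\in\A$ is the colimit of $\A_\Phi\hookrightarrow\A$ weighted by $\A(-,A)$, and this weight is $\Phi$-flat \cite[Proposition~3.9 and its proof]{LT}.

\item[(B3)] Let $i\colon\C\to\Phi\C$ be the inclusion. Put $L=i_!$ and $R=i_*$, so that $RX=[-,X]$, and let $\eta\colon L\to R$ be the canonical map. Then $R$ preserves $\Phi$-flat colimits and sends $\Phi\C$ to the representables. Each $RX$ is $\Phi$-flat, and $X$ is the $RX$-weighted colimit of $\Phi\C\hookrightarrow\P\C$. A weight $X$ is $\Phi$-flat if and only if $\eta_X$ is invertible; that is, if and only if $[D,-]$ preserves the colimit $X*y$ for all $D\in\Phi\C$. See \cite[Proposition~2.7 and the proof of Theorem~4.10]{Ten}.

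\item[(B4)] Write $X\in\P\C$ as the colimit of a diagram of $\lambda$-presentable objects, with set of arrows $T$. For $S\subseteq T$ let $X\sub S$ be the colimit over the graph formed by the arrows in $S$ and their endpoints. Then $X\sub T=X$, and $X\sub-$ sends directed unions to colimits. If $|S|<\rho$ and $\rho\geq\lambda$, then $X\sub S$ is $\rho$-presentable.
\end{enumerate}

By (B3), $R$ identifies $\P\C$ with $\Phi^+(\Phi\C)$. Thus, for $\Phi\subseteq\Psi$, the equivalence $\Phi^+_\Psi(\Phi\C)\simeq\Psi\C$ says exactly that $R$ maps $\Psi\C$ into $\Psi(\Phi\C)$.

A full subcategory $j\colon\S\hookrightarrow\C$ is a \emph{sieve} if $\C(c,s)\cong0$ whenever $s\in\S$ and $c\notin\S$. Then $j_!$ is extension by $0$, and we call $j_!j^*X$ the \emph{truncation} of $X$ to $\S$. If $\C$ is a directed union of sieves, each presheaf is the colimit of its truncations. A retract of an initial object is initial, so a retract of a truncation to $\S$ \emph{vanishes} (has initial values) outside $\S$.

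\section{Soundness and chains}

We identify an ordinary small category $\J$ with the free $\V$-category on it, and call it \emph{$\Phi$-filtered} if the weight $\Delta I=\colim_{j}yj$ is $\Phi$-flat. If $f\colon\J\to\J'$ is final then $f_!\Delta I\cong\Delta I$. So, by (B1), $\J'$ is $\Phi$-filtered whenever $\J$ is.

\begin{Def}
For a sound class $\Phi$, let $N(\Phi)$ be the class of those regular cardinals which, seen as ordered sets, are not $\Phi$-filtered.
\end{Def}

\begin{lema}\label{posets}
Let $J$ be a $\Phi$-filtered directed poset.
\begin{enumerate}
\item If some monotone map $J\to\theta$ has unbounded image, then $\theta\notin N(\Phi)$.
\item If $N(\Phi)$ contains all $\theta<\kappa$, then $J$ is $\kappa$-directed.
\end{enumerate}
\end{lema}
\begin{proof}
(1). Such a map is final, since $J$ is directed.

(2). Let $(b_n)_{n<\theta}$ be an unbounded increasing chain in $J$. Sending $x$ to the least $n$ with $b_n\not\leq x$ gives a map as in (1), so $\theta\geq\kappa$. Thus all increasing chains of length less than $\kappa$ are bounded. Now let $\mu<\kappa$ be an infinite cardinal, and suppose that all subsets of size less than $\mu$ are bounded. Given $\{x_n\}_{n<\mu}$, choose recursively $b_n$ above $x_n$ and all earlier $b_m$. A bound for this chain bounds the given set, and we conclude by induction on $\mu$.
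\end{proof}

Without soundness, commutation with $\theta$-chains says little about other $\theta$-filtered colimits. With it we have:

\begin{prop}\label{chains}
For $\theta\geq\lambda$ we have $\theta\notin N(\Phi)$ if and only if $\Phi\subseteq\P_\theta$.
\end{prop}
\begin{proof}
One implication is clear. Suppose that $\theta\notin N(\Phi)$. We first show that $J=[T]^{<\theta}$ is $\Phi$-filtered for each set $T$.

Given $D\in\Phi J$, let $U$ be the union of those $A\in J$ for which $D(A)$ is not initial. Suppose that $U$ contains distinct elements $t_n$ for $n<\theta$, and put $S_n=T\setminus\{t_m:m\geq n\}$. By regularity, $J$ is the union of the chain of sieves $[S_n]^{<\theta}$, so $D$ is the colimit of a $\theta$-chain of truncations. Now $[D,-]$ preserves this colimit and $I$ is $\theta$-presentable. So $D$ is a retract of its truncation to some $[S_n]^{<\theta}$, contradicting $t_n\in U$.

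Therefore $U\in J$, and $D$ is its own truncation to the sieve of subsets of $U$. For $A\supseteq U$ the map $yA\to\Delta I$ is invertible on that sieve, hence $[D,yA]\cong[D,\Delta I]$. Thus $[D,-]$ preserves $\Delta I=\colim_AyA$, and $J$ is $\Phi$-filtered by (B3).

Finally, let $D\in\Phi\C$ for any $\C$. By (B4) it is the colimit of the $D\sub S$ for $S\in[T]^{<\theta}$, and this colimit is both $\Phi$-flat and $\theta$-filtered. So $D$ is a retract of some $D\sub S$, and lies in $\P_\theta\C$.
\end{proof}

\begin{obs}\label{unbounded}
It follows that $\Phi$ is bounded if and only if $N(\Phi)$ is a set. Boundedness is used at the start of the proof of \cite[Theorem~4.10]{Ten}, and it is not automatic. Take $\V=\{0\leq1\}$ and let $\Phi$ consist of all weights. Each $\Phi\C$ is small, and a continuous presheaf on a complete lattice is representable; so $\Phi$ is sound. But it is contained in no $\P_\alpha$.
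\end{obs}

\section{Soundness and the sharply less than relation}\label{sec-relation}

The $\Psi$-presentable objects of $\Phi^+\C$ need not be $\Psi$-presentable in $\P\C$. We shall enlarge $\C$ until there are enough flat weights to force this.

\begin{as}
In this section $\Phi$ and $\Psi$ are sound classes contained in $\P_\rho$, with $\rho\geq\lambda$, and $\theta=\rho^+$. Note that $\theta$ is $\Phi$-filtered.
\end{as}

Given a small $\C$, define small $\V$-categories $\E_n$ for $n\leq\theta$. Put $\E_0=\C$, and take unions at limit stages. Obtain $\E_{n+1}$ from $\E_n$ by adjoining a disjoint copy of (a skeleton of) $\Phi\E_n$, which we call the \emph{$n$-th layer}. The new hom-objects are
$$\E_{n+1}(e,D)=D(e),\qquad \E_{n+1}(D,D')=[D,D'],\qquad \E_{n+1}(D,e)=0$$
for $e\in\E_n$ and $D,D'\in\Phi\E_n$, with the evident composition. Put $\E=\E_\theta$. Each inclusion $j_n\colon\E_n\hookrightarrow\E$ is a sieve, and we write $j=j_0$.

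\begin{lema}\label{layers}
For $n<\theta$, the presheaves $j_n^*ye$ with $e\in\E$ lie in $\Phi\E_n$. The $\V$-functor $j_{n*}\colon\P\E_n\to\P\E$ preserves $\Phi$-flat colimits and takes values in $\Phi^+\E$.
\end{lema}
\begin{proof}
The first claim is clear for $e\in\E_n$. If $e$ is an object $D$ of the $m$-th layer, with $m\geq n$, then $j_n^*ye$ is the restriction of $D$ to $\E_n$. Restriction is cocontinuous, and by induction on $m$ it sends the representables on $\E_m$ into $\Phi\E_n$. So it sends $D$ into $\Phi\E_n$. Since $(j_{n*}W)(e)=[j_n^*ye,W]$, it follows that $j_{n*}$ preserves $\Phi$-flat colimits.

Fix $W\in\P\E_n$. For $m\geq n$ let $W_m$ be the restriction of $j_{n*}W$ to $\E_m$; this is the right Kan extension of $W$ to $\E_m$. Let $p_m\colon\E_{m+1}\to\Phi\E_m$ send $e$ to the restriction of $ye$ to $\E_m$. Then
$$W_{m+1}(e)\cong[p_me,W_m],\qquad\text{that is,}\qquad W_{m+1}\cong p_m^*RW_m .$$
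The cocontinuous $\V$-functor $p_m^*$ sends the representable at $D\in\Phi\E_m$ to the representable at the corresponding object of the $m$-th layer. So it preserves $\Phi$-flatness, and $W_{m+1}$ is $\Phi$-flat by (B3). By (B1), so is the truncation of $j_{n*}W$ to $\E_{m+1}$. Hence $j_{n*}W$ is the colimit of a $\theta$-chain of $\Phi$-flat weights, and is $\Phi$-flat.
\end{proof}

\begin{prop}\label{control}
If $\A=\Phi^+\E$ has $\Psi$-flat colimits, then:
\begin{enumerate}
\item each $\Psi$-flat weight on $\C$ is $\Phi$-flat, and $\A\hookrightarrow\P\E$ preserves all existing colimits;
\item if moreover $\Phi\subseteq\Psi$, each $Z\in\A_\Psi$ lies in $\Psi\E$, and $j^*Z\in\Psi\C$.
\end{enumerate}
\end{prop}
\begin{proof}
(1). By Lemma~\ref{layers}, each $j_n^*\colon\A\to\P\E_n$ has the right adjoint $j_{n*}$. So colimits in $\A$ are pointwise. If $M$ is a $\Psi$-flat weight on $\C$, the colimit $M*yj$ exists in $\A$ and is therefore $j_!M$. Thus $M$ is $\Phi$-flat by (B1).

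(2). Now $j_{n*}$ preserves $\Psi$-flat colimits, so $j_n^*Z\in\Psi\E_n$ for all $n<\theta$. Call $m$ \emph{active} if $Z$ does not vanish on the $m$-th layer. Suppose that there are at least $\rho$ active ordinals, and let $\delta<\theta$ be the supremum of the first $\rho$ of them. The $\rho$-presentable presheaf $j_\delta^*Z$ is the $\rho$-filtered colimit of its truncations to the $\E_m$ with $m<\delta$. So it vanishes outside one of these sieves, contrary to the choice of $\delta$.

The active ordinals are therefore bounded below some $n<\theta$. Hence $Z\cong j_{n!}j_n^*Z$ lies in $\Psi\E$.
\end{proof}

\begin{teo}\label{redundant}
Let $\Phi$ and $\Psi$ be bounded sound classes, and suppose that every $\Phi$-accessible $\V$-category is $\Psi$-accessible. Then $\Phi\subseteq\Psi$, and $\Phi^+_\Psi(\Phi\C)\simeq\Psi\C$ for each small $\C$. If $[A,0]\cong0$ for every non-initial $A\in\V$, then $\Phi\trianglelefteq\Psi$.
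\end{teo}
\begin{proof}
Proposition~\ref{control}(1), for varying $\C$, gives $\Psi^+\subseteq\Phi^+$ and so $\Phi\subseteq\Psi$. Fix $\C$ and put $\A=\Phi^+\E$. This is $\Psi$-accessible, and $\A_\Psi\subseteq\Phi^+_\Psi\E$ by Proposition~\ref{control}(2).

Let $\K\subseteq\P\C$ consist of the $X$ with $RX\in\Psi(\Phi\C)$. It is closed under Cauchy colimits, and it is contained in $\Psi\C$ because $X\cong i^*RX$. Let $p\colon\E\to\Phi\C$ send $e$ to $j^*ye$. The $\V$-functors $Rj^*$ and $p_!$ preserve $\Phi$-flat colimits and agree on representables, so they agree on $\A$. Hence $j^*Z\in\K$ for all $Z\in\A_\Psi$. Any $X\in\P\C$ is the restriction of $j_*X\in\A$, and is therefore a $\Psi$-flat colimit of objects of $\K$. By (B2) we have $\K=\Psi\C$, which is the second assertion.

Now assume the hypothesis on $\V$, and let $M\in\Phi^+\C$. By (B2), $j_!M$ is the colimit of $\A_\Psi\hookrightarrow\P\E$ weighted by the $\Psi$-flat weight $w=[-,j_!M]$. There are two cases.

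Suppose that some non-initial $A$ has a map to $0$. We obtain $I\to[A,0]\cong0$, and by tensoring with the terminal object a map $1\to0$. So $\V$ is pointed, and the zero presheaf is a Cauchy weight. Extend $y\colon\C\to\P\C$ to $\E$ by sending all other objects to zero, and let $q\colon\P\E\to\P\C$ be the cocontinuous extension. Then $qj_!\cong1$, and $q$ maps $\Phi^+_\Psi\E$ into $\Phi^+_\Psi\C$. Applying $q$ exhibits $M$ as a $\Psi$-flat colimit of objects of $\Phi^+_\Psi\C$.

Otherwise, every object with a map to $0$ is initial. Let $\B\subseteq\A_\Psi$ consist of the objects vanishing outside $\C$. If $Y$ vanishes outside $\C$ and $Z$ does not, there is a map $[Z,Y]\to[Z(e),0]\cong0$ for a suitable $e$; so $[Z,Y]\cong0$. Thus $\B$ is a sieve in $\A_\Psi$, and $w$ vanishes outside it. So $w$ is the left Kan extension of its restriction to $\B$, and this restriction is $\Psi$-flat by (B1). It follows that $M$ is a $\Psi$-flat colimit of the $j^*Z$ with $Z\in\B$. These lie in $\Psi\C$ by Proposition~\ref{control}(2), and are $\Phi$-flat since $j_!j^*Z\cong Z$ is.
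\end{proof}

The converse, that $\Phi\trianglelefteq\Psi$ makes every $\Phi$-accessible $\V$-category $\Psi$-accessible, is part of \cite[Theorem~4.6]{Ten}.

\section{Soundness and the indices of accessibility}\label{sec-spectrum}

\begin{as}
In this section $\Phi$ is a bounded sound class, $\kappa\geq\lambda$ is least such that $\Phi\subseteq\P_\kappa$, and $\chi=(\kappa+|\V_\kappa|)^{<\kappa}$. Since $\kappa$ is regular, $\chi^{<\kappa}=\chi$.
\end{as}

\subsection{The characterization theorem}

\begin{lema}\label{beta}
For each small $\C$, the $\V$-functor $R\colon\P\C\to\P(\Phi\C)$ sends $\kappa$-presentable objects to $\chi^+$-presentable ones.
\end{lema}
\begin{proof}
Suppose first that $\C$ is $\kappa$-small: it has fewer than $\kappa$ objects, and $\kappa$-presentable hom-objects. The objects of $\P_\kappa\C$ then have $\kappa$-presentable values. Each such presheaf, and each map between two of them, is given by fewer than $\kappa$ objects and morphisms of $\V_\kappa$. So a skeleton of $(\P_\kappa\C)_0$ has at most $\chi$ morphisms.

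For $D,X\in\P_\kappa\C$ and $W\in\V_\kappa$ there are thus at most $\chi$ maps $W\to[D,X]$, as these correspond to maps $W\otimes D\to X$. Writing $[D,X]$ as the canonical colimit of $\kappa$-presentable objects, we see that it is $\chi^+$-presentable. Since $\Phi\C\subseteq\P_\kappa\C$, the weight $RX$ is $\chi^+$-small.

Now let $\C$ be arbitrary and $X\in\P_\kappa\C$. We claim that $X$ is a retract of some $u_!X'$, where $u\colon\K\to\C$ has $\kappa$-small domain and $X'\in\P_\kappa\K$. Let $U\colon(\P\C)_0\to\V_0^{\mathrm{ob}\,\C}$ be the forgetful functor, with left adjoint $FA=\coprod_cA_c\otimes yc$. Every presheaf is the coequalizer of a pair $FA\rightrightarrows FB$, which corresponds to a pair $A\rightrightarrows UFB$. Since $UF$ preserves $\kappa$-filtered colimits, each such pair is a $\kappa$-filtered colimit of pairs in which $A$ and $B$ are $\kappa$-presentable. So $X$ is a retract of the coequalizer of a pair of that kind.

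Let $a$ and $b$ range over the indices, fewer than $\kappa$, at which $A$ and $B$ respectively are not initial. The pair consists of maps
$$A_a\rightrightarrows\textstyle\coprod_bB_b\otimes\C(a,b).$$
Writing each $\C(a,b)$ as a $\kappa$-filtered colimit of $\kappa$-presentable objects, we find maps $H_{ab}\to\C(a,b)$, with $H_{ab}\in\V_\kappa$, such that these pairs factor through $\coprod_bB_b\otimes H_{ab}$. Let $\K$ have as objects the disjoint union of the $a$'s and the $b$'s. Put $\K(a,b)=H_{ab}$ and $\K(x,x)=I$, and let all other hom-objects be $0$. The factorizations define a pair $\coprod_aA_a\otimes ya\rightrightarrows\coprod_bB_b\otimes yb$ in $\P\K$. Its coequalizer $X'$ and the evident $u\colon\K\to\C$ prove the claim.

Finally, $Ru_!\cong(\Phi u)_!R$, since both sides preserve $\Phi$-flat colimits and they agree on $\Phi\K$. So $RX$ is a retract of $(\Phi u)_!RX'$, which is $\chi^+$-presentable by the first case.
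\end{proof}

\begin{Def}
Let $\beta\geq\kappa$ be the least regular cardinal such that $R$ sends $\P_\kappa\C$ into $\P_\beta(\Phi\C)$ for all small $\C$. By the lemma, $\beta\leq\chi^+$.
\end{Def}

The next proof is an instance of a chain argument which goes back to Ulmer; see \cite{Pos} for its history and general form. Tendas applies a related pullback argument to $L$ and $R$ in \cite[Theorem~4.10]{Ten}.

\begin{lema}\label{ulmer}
Let $\alpha>\kappa$, and suppose that $R$ sends $\P_\alpha\C$ into $\P_\alpha(\Phi\C)$. Let $\Xi$ be an $\alpha$-directed poset with joins of $\kappa$-chains, and let $(X_\xi)_{\xi\in\Xi}$ be a diagram in $\P_\alpha\C$ which sends these joins to colimits. If $M=\colim_\xi X_\xi$ is $\Phi$-flat, then $X_\xi$ is $\Phi$-flat for a cofinal set of $\xi$.
\end{lema}
\begin{proof}
Both $L$ and $R$ preserve $\kappa$-filtered colimits and $\alpha$-presentable objects, and $\eta_M$ is invertible. So for each $\xi$ there are $\xi'\geq\xi$ and $s\colon RX_\xi\to LX_{\xi'}$ such that $s\eta$ and $\eta s$ are the transition maps $LX_\xi\to LX_{\xi'}$ and $RX_\xi\to RX_{\xi'}$.

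Starting from any $\xi_0$, construct a chain $(\xi_n)_{n<\kappa}$ by putting $\xi_{n+1}=\xi_n'$ and taking upper bounds at limit stages. Write $s_n$ for the chosen maps, and $l_{n,m}$ and $r_{n,m}$ for the transition maps. For $n<m$ we have
$$s_m\,r_{n,m}=s_m\,r_{n+1,m}\,\eta\,s_n=s_m\,\eta\,l_{n+1,m}\,s_n=l_{n+1,m+1}\,s_n .$$
So, if $\xi$ is the join of the chain, the $s_n$ induce an inverse to $\eta$ at $X_\xi$. By (B3), $X_\xi$ is $\Phi$-flat.
\end{proof}

\begin{teo}\label{spectrum}
The following are equivalent for a regular cardinal $\alpha>\kappa$:
\begin{enumerate}
\item every $\Phi$-accessible $\V$-category is $\alpha$-accessible;
\item $\Phi\trianglelefteq\P_\alpha$;
\item $\Phi^+_{\P_\alpha}(\Phi\C)\simeq\P_\alpha\C$ for each small $\C$;
\item $\alpha\geq\beta$, and each $\alpha$-small set is the union of an $\alpha$-small directed family of $\kappa$-small subsets which is $\Phi$-filtered as a poset.
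\end{enumerate}
For $\lambda\leq\alpha<\kappa$ condition (1) fails.
\end{teo}
\begin{proof}
$(2)\Rightarrow(1)$ is in \cite[Theorem~4.6]{Ten}. Both $(1)\Rightarrow(3)$ and the last assertion follow from Theorem~\ref{redundant}. Recall that (3) says that $R$ preserves $\alpha$-presentable objects.

$(3)\Rightarrow(2)$. Given a $\Phi$-flat $M$, apply Lemma~\ref{ulmer} to the diagram $(M\sub S)_{S\in[T]^{<\alpha}}$ of (B4). It shows that $M$ is an $\alpha$-filtered colimit of $\alpha$-presentable $\Phi$-flat weights.

$(3)\Rightarrow(4)$. Clearly $\alpha\geq\beta$. Let $S$ be $\alpha$-small and put $J=[S]^{<\kappa}$. This poset is $\kappa$-directed, and so $\Phi$-filtered. Let $\Xi$ be the poset of $\alpha$-small directed subsets $\F\subseteq J$. It is $\alpha$-directed, and closed under unions of $\kappa$-chains. The presheaves
$$X_\F=\colim_{A\in\F}yA\ \in\P_\alpha J$$
form a diagram as in Lemma~\ref{ulmer}, with colimit $\Delta I$. So $X_\F$ is $\Phi$-flat for some $\F$ containing all singletons. Since $X_\F$ is the left Kan extension of $\Delta I$ along the fully faithful inclusion $\F\hookrightarrow J$, the poset $\F$ is $\Phi$-filtered by (B1).

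$(4)\Rightarrow(3)$. An $\alpha$-presentable $X$ is a retract of some $X\sub S$ with $|S|<\alpha$. Choose a family $\F$ for $S$ as in (4). Then $X\sub S=\colim_{A\in\F}X\sub A$ is an $\alpha$-small $\Phi$-flat colimit of $\kappa$-presentable objects. So $R(X\sub S)$ is an $\alpha$-small colimit of $\beta$-presentable objects, and $RX$ is $\alpha$-presentable.
\end{proof}

\begin{cor}\label{lfp}
Let $\V$ be locally finitely presentable as a closed category, with $\lambda=\aleph_0$. For $\alpha>\kappa$ we have $\Phi\trianglelefteq\P_\alpha$ if and only if $\alpha\geq\beta$ and $\kappa\triangleleft\alpha$. For $\alpha>\chi$ the condition is just $\kappa\triangleleft\alpha$.
\end{cor}
\begin{proof}
By Proposition~\ref{chains}, $N(\Phi)$ consists of all $\theta<\kappa$. By Lemma~\ref{posets}, a directed poset is then $\Phi$-filtered if and only if it is $\kappa$-directed. Finally, a subset of $[S]^{<\kappa}$ is $\kappa$-directed with union $S$ if and only if it is cofinal.
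\end{proof}

For instance, over $\Set$, $\mathbf{Ab}$, $\mathbf{Pos}$, $\mathbf{Cat}$, or $\mathbf{SSet}$, every sound class $\Phi\subseteq\P_{\aleph_0}$ has $\chi=\aleph_0$. So $\Phi\trianglelefteq\P_\alpha$ for every uncountable $\alpha$. For $\alpha=\aleph_1$, some such classes were treated individually in \cite[Examples~4.11]{Ten}.

\begin{cor}\label{cofinality}
Let $\V$ be arbitrary, and let $\mu\geq\chi$ be a cardinal such that $\nu^{<\kappa}\leq\mu$ for all $\nu<\mu$. Then
$$\Phi\trianglelefteq\P_{\mu^+}\quad\text{if and only if}\quad\cf\mu\notin N(\Phi).$$
Under the singular cardinal hypothesis, the regular $\alpha>\chi$ for which $\Phi\trianglelefteq\P_\alpha$ fails are exactly the $\mu^+$ with $\cf\mu\in N(\Phi)$.
\end{cor}
\begin{proof}
Put $\theta=\cf\mu$. Suppose that $\theta\notin N(\Phi)$; we verify (3) for $\alpha=\mu^+$. As above, it suffices to show that $R(X\sub S)$ is $\mu^+$-presentable when $|S|\leq\mu$. If $|S|<\mu$, use the family $[S]^{<\kappa}$, which has at most $\mu$ members. If $|S|=\mu$, write $S$ as the union of a $\theta$-chain of smaller sets; $R$ preserves the corresponding colimit.

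Conversely, suppose that $\theta\in N(\Phi)$ and that (4) holds. Then $\theta<\kappa\leq\mu$, so $\mu$ is the supremum of a strictly increasing sequence $(\mu_n)_{n<\theta}$ of infinite cardinals. The tree $S=\bigcup_{n<\theta}\prod_{m\leq n}\mu_m$ has at most $\mu$ nodes, while by K\"onig's theorem it has more than $\mu$ branches $b\in\prod_{m<\theta}\mu_m$. Take a family $\F$ for $S$ as in (4).

A branch is determined by any $\theta$ of its nodes. So each $A\in\F$ contains $\theta$ nodes of at most $\kappa^\theta\leq\mu$ branches. As $|\F|\leq\mu$, some branch $b$ meets every $A\in\F$ in fewer than $\theta$ nodes. Send $A$ to the supremum of the heights of these nodes. This is a monotone map $\F\to\theta$, and its image is unbounded because $\F$ covers $S$. This contradicts Lemma~\ref{posets}(1).

The singular cardinal hypothesis gives $\nu^{<\kappa}\leq\max(\chi,\nu^+)$ for all $\nu$ \cite[Theorem~5.22]{Jech}. So every $\mu\geq\chi$ is as in the statement. If $\alpha>\chi$ is a regular limit cardinal, the families $[S]^{<\kappa}$ witness (4).
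\end{proof}

\subsection{Examples}

The first example shows that the bound on $\beta$ cannot be lowered.

\begin{es}\label{attained}
Let $S$ be an infinite discrete space, and $\V$ the frame of open sets of its one-point compactification $S\cup\{\infty\}$. This is locally finitely presentable as a closed category, and its finitely presentable objects are the clopen sets. A weight $M$ has at each point $x$ a stalk $M_x=\{c:x\in M(c)\}$, which is a down-set for the preorder $x\in\C(c,c')$. Colimits are computed stalkwise. So are limits weighted by a finitely presentable weight, since this is a finite join of weights $U\wedge yc$ with $U$ clopen.

Let $\Phi$ consist of the finitely presentable weights whose stalks are all nonempty and whose stalk at $\infty$ is principal. This class is saturated, and contains the Cauchy weights since their stalks are principal. Computing stalkwise, $M$ is $\Phi$-flat if $M_s$ is directed or empty for each $s\in S$. Conversely, suppose that $M*-$ preserves $\Phi$-limits of representables. Testing against
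$$D_s=ya\vee(\{s\}\wedge yb)$$
shows that any $a,b\in M_s$ have an upper bound in $M_s$. So $\Phi$ is sound, with $\kappa=\aleph_0$ and $\chi=|S|$.

Let $\C$ be discrete on $\{a,b\}$ and $X=ya\vee yb$, so that $RX$ is terminal. If $RX$ is $\alpha$-presentable, it is the join of fewer than $\alpha$ presheaves $U\wedge yD$ with $D\in\Phi\C$. Evaluating at $D_s$, we see that each $s\in S$ lies in $D(a)\cap D(b)$ for one of these $D$. But $D(a)\cap D(b)$ is clopen and misses $\infty$, so it is finite. Hence $\alpha>|S|$, and $\beta=\chi^+$.
\end{es}

The second shows that Corollary~\ref{lfp} does not extend to all bases.

\begin{es}\label{namba}
Let $\V$ be a complete Boolean algebra. In the corresponding Boolean-valued model of set theory \cite[Chapter~14]{Jech}, a small $\V$-category is a preorder, a weight $M$ is a down-set, and a covariant $\V$-functor $G$ is an up-set. Moreover, $M*G$ is the truth value of $M\cap G\neq\emptyset$, and weighted limits of up-sets are intersections.

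Let $\Phi$ consist of the weights which are countably generated with truth value $1$. It is bounded, since each of them is a join of at most $|\V|+\aleph_0$ weights $b\wedge yc$. An $\aleph_1$-directed down-set meets a countable intersection of up-sets as soon as it meets each of them. So $M$ is $\Phi$-flat if it is $\aleph_1$-directed with value $1$. Conversely, if $M*-$ preserves $\Phi$-limits of representables, then each name for a countable subset of $M$ has an upper bound in $M$ with value $1$. By the maximum principle, $M$ is then $\aleph_1$-directed. Thus $\Phi$ is weakly sound, and $\theta\notin N(\Phi)$ if and only if $\theta$ has uncountable cofinality with value $1$.

Take for $\V$ the algebra of Namba forcing, which preserves $\aleph_1$ and gives $\aleph_2$ countable cofinality (see \cite{Nam} and \cite[Chapter~XI]{She}). Then $\aleph_1\notin N(\Phi)$ and $\aleph_2\in N(\Phi)$. By Corollary~\ref{cofinality}, for large strong limit cardinals $\mu$ the relation $\Phi\trianglelefteq\P_{\mu^+}$ holds if $\cf\mu=\aleph_1$ and fails if $\cf\mu=\aleph_2$. By contrast, for a regular $\rho$ and a strong limit $\mu>\rho$, one has $\rho\triangleleft\mu^+$ exactly when $\cf\mu\geq\rho$. So no relation $\rho\triangleleft\alpha$ agrees with $\Phi\trianglelefteq\P_\alpha$ for all large $\alpha$.
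\end{es}

\section{Soundness over $\Set$}\label{sec-set}

From now on $\V=\Set$ and $\lambda=\aleph_0$. The following classes are sound; see \cite{ABLR}, \cite[Examples~3.6]{LT}, and \cite[Examples~2.6 and~4.11]{Ten}. (The arguments for $\kappa=\aleph_0$ apply to every $\kappa$.) A presheaf is called connected or sifted if its category of elements is.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
$\Phi$ & objects of $\Phi\C$ & $\Phi$-flat weights\\ \hline
$\Q$ & retracts of representables & all\\
$\Term$ & those of $\Q\C$, and the empty presheaf & connected\\
$\Fpn$ & nonempty finite coproducts from $\Q\C$ & sifted or empty\\
$\Fp$ & finite coproducts from $\Q\C$ & sifted\\
$\Conn_\kappa$ & connected and $\kappa$-presentable & coproducts of $\kappa$-flat weights\\
$\Ne_\kappa$ & nonempty and $\kappa$-presentable & $\kappa$-flat or empty\\
$\P_\kappa$ & $\kappa$-presentable & $\kappa$-flat
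\end{tabular}
\end{center}

\subsection{The classification}

Fix a sound class $\Phi$, not assumed to be bounded. We say that $\Phi$ \emph{contains $\J$-colimits} if the terminal presheaf $1$ lies in $\Phi\J$. Since $\Phi\J$ is closed under retracts, this holds as soon as some $D\in\Phi\J$ has a global element $1\to D$.

\begin{lema}\label{tools}\leavevmode
\begin{enumerate}
\item $\J$ is $\Phi$-filtered if and only if $\colim_j[D,yj]$ is a singleton for each $D\in\Phi\J$.
\item Each $X\in\P\C$ is the colimit of $\Phi\C/X\to\P\C$, and $\Phi\C/X$ is $\Phi$-filtered.
\item If some $D\in\Phi$ is empty, then $\Phi$ contains initial objects. If some $D\in\Phi$ has at least two connected components, then $\Phi$ contains binary coproducts.
\end{enumerate}
\end{lema}
\begin{proof}
(1) is a case of (B3). In (2), the first part is the density of $\Phi\C$. The second follows from weak soundness, since $\Phi\C/X$ is $\Phi$-cocomplete and its terminal presheaf is continuous.

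(3). Let $D\in\Phi\C$. In $\P(\El D)\simeq\P\C/D$, the maps from the terminal object to $Y\to D$ form the fibre of $[D,Y]\to[D,D]$ over the identity. Taking fibres preserves colimits in $\Set$. So the terminal object is $\Phi$-presentable, that is, $1\in\Phi(\El D)$. This proves the first claim. For the second, take a surjective functor $u$ from $\El D$ to the discrete category with two objects; then $u_!1$ has a global element.
\end{proof}

Let $\Lambda$ be the span $1\leftarrow0\to2$. Let $\Gamma$ be the reflexive pair, generated by $d_0,d_1\colon1\to0$ and a common section $s\colon0\to1$.

\begin{lema}\label{tests}\leavevmode
\begin{enumerate}
\item If $\Lambda$ is $\Phi$-filtered then $\Phi\subseteq\Term$. If it is not, then $\Phi$ contains pushouts or binary coproducts.
\item If $\Gamma$ is $\Phi$-filtered then $\Phi\subseteq\Fp$. If it is not, then $\Phi$ contains reflexive coequalizers.
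\end{enumerate}
\end{lema}
\begin{proof}
Let $D\in\Phi\C$. If $\Lambda$ or $\Gamma$ is $\Phi$-filtered, then $[D,-]$ preserves epimorphisms; use cokernel pairs in the first case and kernel pairs in the second. So $D$ is projective, and is a coproduct of $n$ retracts of representables for some cardinal $n$. On constant presheaves $[D,-]$ is the functor $A\mapsto A^n$. If this preserves the pushout of $1\leftarrow\emptyset\to1$, then $n\leq1$. If it preserves reflexive coequalizers, then $n$ is finite, because an infinite power of the reflexive graph $0\to1\to2\to\cdots$ is disconnected. This proves the first half of each statement.

Suppose that $\Lambda$ is not $\Phi$-filtered, and take $D\in\Phi\Lambda$ for which $\colim_j[D,yj]$ is not a singleton. Each $[D,yj]$ has at most one element. If $D(1)$ or $D(2)$ were empty, the objects $j$ with $[D,yj]\neq\emptyset$ would form $\{2\}$, $\{1\}$, or all of $\Lambda$, and the colimit would be a singleton. So both are nonempty. If $D$ is connected, then $D(0)$ is a singleton and $D$ has a global element; so $\Phi$ contains pushouts. Otherwise Lemma~\ref{tools}(3) applies.

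Suppose finally that $\Phi$ does not contain reflexive coequalizers, and let $D\in\Phi\Gamma$. The presheaf $D$ is a family of sets, the fibres of $D(s)\colon D(1)\to D(0)$, each with two marked points given by $D(d_0)$ and $D(d_1)$. These two points are always distinct, since $D$ has no global element. In this description $y0$ is $\{d_0,d_1\}$, and $y1$ is $\{sd_0,sd_1,\mathrm{id}\}$ with $\mathrm{id}$ unmarked.

Let $h_0\colon D\to y0$ send all unmarked points to $d_0$. Given any $h\colon D\to y0$, define $H\colon D\to y1$ by sending an unmarked $x$ to $\mathrm{id}$ if $h(x)=d_1$, and to $sd_0$ otherwise. Then $yd_0\circ H=h_0$ and $yd_1\circ H=h$. So $\colim_j[D,yj]$ is a singleton, and $\Gamma$ is $\Phi$-filtered.
\end{proof}

\begin{prop}\label{pushouts}
If $\Phi$ contains pushouts, it is $\Conn_\kappa$, $\Ne_\kappa$, or $\P_\kappa$ for some $\kappa$.
\end{prop}
\begin{proof}
Colimits over a connected $\Phi$-filtered category commute with pullbacks and with the terminal object. They therefore commute with finite limits, and so such a category is filtered. Note also that if $\Phi$ does not contain binary coproducts, then it does not contain initial objects either. In that case all its weights are connected, by Lemma~\ref{tools}(3).

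Let $\kappa$ be the least regular cardinal not in $N(\Phi)$, or $\infty$ if there is none, and let $0<\mu<\kappa$. If $\Phi$ contains binary coproducts, let $\W$ be the discrete category on $\mu$. Otherwise let $\W$ be the wide span with one arrow $o\to t$ for each $t<\mu$.

The category $\Phi\W$ is $\Phi$-filtered by Lemma~\ref{tools}(2). It is also connected: in the first case it has binary coproducts, and in the second each object receives a map from $yo$. So it is filtered, and the functor to its poset reflection is final. That poset is thus directed and $\Phi$-filtered. By Lemma~\ref{posets}(2), its subsets of size $\mu$ are bounded.

Hence some $D\in\Phi\W$ has $D(t)\neq\emptyset$ for all $t<\mu$. Such a $D$ has a global element; in the second case this is because $D(o)$ is a singleton. We have shown that $\Phi$ contains the nonempty $\kappa$-small coproducts in the first case, and the $\kappa$-small wide pushouts in the second.

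Since $\Phi\C$ is essentially small when $\C$ is the arrow category, it follows that $\kappa\neq\infty$. So $\Phi\subseteq\P_\kappa$ by Proposition~\ref{chains}. It also follows that colimits over a connected $\Phi$-filtered category commute with $\kappa$-small products, these being wide pullbacks over $1$. Such a category is therefore $\kappa$-filtered.

Let $X\in\P\C$ be connected and $\kappa$-presentable. The category $\Phi\C/X$ is connected: either it has an initial object, or it indexes a diagram of nonempty presheaves with connected colimit. So it is $\kappa$-filtered, and $X$ is a retract of an object of $\Phi\C$. Thus $\Conn_\kappa\subseteq\Phi\subseteq\P_\kappa$.

If $\Phi$ does not contain binary coproducts, this gives $\Phi=\Conn_\kappa$. If it does, then it contains all nonempty $\kappa$-small coproducts, and so $\Ne_\kappa\subseteq\Phi$. By Lemma~\ref{tools}(3), $\Phi$ is then $\Ne_\kappa$ or $\P_\kappa$.
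\end{proof}

\begin{teo}\label{classification}
The sound classes over $\Set$ are exactly $\Q$, $\Term$, $\Fpn$, $\Fp$, and the classes $\Conn_\kappa$, $\Ne_\kappa$, $\P_\kappa$ for regular $\kappa$. In particular, they are all bounded.
\end{teo}
\begin{proof}
By Proposition~\ref{pushouts} we may assume that $\Phi$ does not contain pushouts. If $\Lambda$ is $\Phi$-filtered, then $\Q\subseteq\Phi\subseteq\Term$. Otherwise $\Phi$ contains binary coproducts, by Lemma~\ref{tests}(1). It cannot then contain reflexive coequalizers, since the two together generate pushouts. So $\Fpn\subseteq\Phi\subseteq\Fp$ by Lemma~\ref{tests}(2). In both cases Lemma~\ref{tools}(3) shows that $\Phi$ is one of the two bounds.
\end{proof}

A sound doctrine in the sense of \cite{ABLR} is weakly sound. So each of them commutes with the same colimits as exactly one class in this list.

\subsection{Raising the index}

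The only input from \cite{Kaw} in the next proof is its main theorem: the free cocompletion of a small category under sifted colimits need not be finitely accessible.

\begin{teo}\label{table}
Let $\Phi$ and $\Psi$ be sound classes over $\Set$. Every $\Phi$-accessible category is $\Psi$-accessible if and only if $\Phi\trianglelefteq\Psi$. This holds if and only if $\Phi\subseteq\Psi$ and none of the following is the case:
\begin{enumerate}
\item $\Phi=\Term$ and $\Psi=\Fp$;
\item $\Phi\in\{\Fpn,\Fp\}$ and $\Psi\in\{\Ne_{\aleph_0},\P_{\aleph_0}\}$;
\item $\Phi\in\{\Conn_\kappa,\Ne_\kappa,\P_\kappa\}$ and $\Psi\in\{\Conn_\alpha,\Ne_\alpha,\P_\alpha\}$, where $\kappa<\alpha$ and $\kappa\triangleleft\alpha$ fails.
\end{enumerate}
\end{teo}
\begin{proof}
The first assertion follows from Theorems~\ref{redundant} and~\ref{classification}. Now let $\Phi\subseteq\Psi$. The case $\Phi=\Psi$ is trivial, and $\Q\trianglelefteq\Psi$ by (B3). We have $\Fpn\trianglelefteq\Fp$, since the empty weight is $\Fpn$-flat and lies in $\Fp$.

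A connected presheaf is the $\alpha$-filtered colimit of the colimits over the connected $\alpha$-small subgraphs of its category of elements. So it is an $\alpha$-filtered colimit of connected $\alpha$-presentable presheaves, and $\Term\trianglelefteq\P_\alpha$. On the other hand $\Term^+\cap\Fp=\Q$, and $\Lambda$ is connected but not sifted. So $\Term\trianglelefteq\Fp$ fails.

In all remaining cases $\Psi$ is $\Conn_\alpha$, $\Ne_\alpha$, or $\P_\alpha$. Put $\Theta=\Fp$ if $\Phi$ is $\Fpn$ or $\Fp$, and $\Theta=\P_\kappa$ if $\Phi$ is $\Conn_\kappa$, $\Ne_\kappa$, or $\P_\kappa$. The $\Theta$-flat weights are connected. The $\Phi$-flat weights are their coproducts, with exactly one, at most one, or any number of summands, according to $\Phi$. We claim that $\Phi\trianglelefteq\Psi$ if and only if $\Theta\trianglelefteq\P_\alpha$.

Suppose that $\Theta\trianglelefteq\P_\alpha$, and let $M$ be $\Phi$-flat. Each component of $M$ is an $\alpha$-filtered colimit of $\alpha$-presentable $\Theta$-flat weights, and these lie in $\Phi^+_\Psi$. If $\Psi=\Conn_\alpha$, we conclude because coproducts are $\Psi$-flat. Otherwise, a nonempty $M$ is obtained by $\alpha$-filtered colimits from nonempty $\alpha$-small coproducts of such weights. These can be taken to have no more summands than $M$, and so lie in $\Phi^+_\Psi$. An empty $M$ is $\Psi$-flat if $\Psi=\Ne_\alpha$, and lies in $\Phi^+_\Psi$ if $\Psi=\P_\alpha$.

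Conversely, suppose that $\Phi\trianglelefteq\Psi$, and let $M$ be $\Theta$-flat. Since $M$ is connected, any map into it from an $\alpha$-presentable presheaf factors through a connected $\alpha$-presentable $X$. As $X\in\Psi\C$, the map $X\to M$ factors through an object of $\Phi^+_\Psi\C$, and hence through one of its components. That component is $\alpha$-presentable and $\Theta$-flat. So such weights are cofinal in the canonical $\alpha$-filtered diagram for $M$, and $\Theta\trianglelefteq\P_\alpha$. This proves the claim.

It remains to apply Corollary~\ref{lfp}. For $\Theta=\P_\kappa$ we have $\beta=\kappa$, so $\Theta\trianglelefteq\P_\alpha$ exactly when $\kappa=\alpha$ or $\kappa\triangleleft\alpha$, as in \cite{MP}. For $\Theta=\Fp$ the relation holds for all uncountable $\alpha$, and it fails for $\alpha=\aleph_0$ by Kawase's theorem.
\end{proof}

\end{document}
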